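\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\irr}{\mathsf{Irrep}}
\newcommand{\trace}{\mathsf{tr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hs}[1]{\left\|#1\right\|_{\mathsf{HS}}}
\newcommand{\op}[1]{\left\|#1\right\|_{\mathsf{op}}}
\newcommand{\lin}[1]{\text{Max-E$#1$-LIN}_S(G)}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}{\mathbf{NP}}

\title{A Sharp Approximation Threshold for\\ Generalized Linear Equations over a Finite Group}
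\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized linear equation over a finite group $G$ requires a product of $k$ literals to lie in a fixed set $S\subseteq G$. Bhangale and Zhang gave an algorithm that satisfies a fraction $\tau=|S|/|H_S|$ of any satisfiable system of such equations, where $H_S$ is generated by $[G,G]$ and $S^{-1}S$. They proved it optimal when $S^{-1}S$ alone generates $H_S$.

We prove that $\tau$ is the approximation threshold for every $G$, every $S$ and every $k\geq3$, and that it is sharp in three ways. First, under the Exponential Time Hypothesis, satisfying a $\tau+\eps$ fraction of $N$ equations takes time $2^{N/\mathrm{polylog}\,N}$. Second, $\eps$ may vanish: it can be any inverse power of $\log\log N$ under polynomial-time reductions, and $(\log N)^{-c}$ under quasi-polynomial ones, improving to $2^{-(\log N)^c}$ when $G$ is a $p$-group. Third, for odd $k$ and $\tau<1$, the threshold on instances of degree $D$ is $\tau+\Theta(1/\sqrt D)$, with hardness under randomized reductions.
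\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) is a list of local constraints on variables with a finite domain. Its \emph{value} is the largest fraction of the constraints that a single assignment satisfies. The approximability of many CSPs is understood on instances of value close to $1$. Instances of value exactly $1$ are less well understood. On them algebraic algorithms become available, and a reduction may no longer add noise that violates constraints.

Linear equations over a finite group $G$ show the difference. On almost satisfiable systems it is $\np$-hard to beat the ratio $1/|G|$ of a random assignment. This is due to H{\aa}stad~\cite{Has01} for abelian groups and to Engebretsen, Holmerin and Russell~\cite{EHR04} in general. Satisfiable systems can be solved efficiently over abelian groups, while solving them is $\np$-hard over all other groups~\cite{GR02}. Bhangale and Khot~\cite{BK21} showed that their approximation threshold is $1/|[G,G]|$. Bhangale and Zhang~\cite{BZ26} then studied the following generalization.

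\begin{definition}[$\lin{k}$]
Fix a finite group $G$ and a nonempty set $S\subseteq G$. An instance is a multiset of constraints
\[
(g_1x_{i_1})(g_2x_{i_2})\cdots(g_kx_{i_k})\in S,
\]
where $g_1,\dots,g_k\in G$ are constants and $x_{i_1},\dots,x_{i_k}$ are distinct variables ranging over $G$. The goal is to satisfy as many constraints as possible. An instance is \emph{$k$-partite} if no variable occurs in two different positions. It has \emph{degree} $D$ if each variable occurs in at most $D$ constraints.
\end{definition}

\paragraph{Approximation Algorithm for $\lin{k}$.} Let $H_S$ be the subgroup generated by $[G,G]$ and $S^{-1}S$. It is the smallest normal subgroup that has an abelian quotient and has a coset containing $S$. Put
\[
\tau=|S|/|H_S|.
\]
Modulo $H_S$, each constraint becomes a linear equation over an abelian group. The algorithm of~\cite{BZ26} solves these equations and gives each variable a random value in its coset. On a satisfiable instance it satisfies a fraction $\tau$ of the constraints in expectation.

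The main theorem of~\cite{BZ26} says that achieving $\tau+\eps$ is $\np$-hard for every constant $\eps>0$, \emph{provided that $S^{-1}S$ generates $H_S$}. This hypothesis fails for ordinary equations over a non-abelian group. It also fails for $G=S_3$ and $S=\{1,(1\,2)\}$, a case that~\cite{BK21} does not cover either. Our main result removes the hypothesis, makes the reduction quasi-linear, and allows $\eps$ to tend to zero.

\begin{theorem}\label{thm:main}
Fix any finite group $G$, any nonempty $S\subseteq G$ and any $k\geq3$. There is $c>0$ such that for each choice of parameters below, a deterministic reduction maps $3$-SAT formulas of large size $n$ to $k$-partite instances of $\lin{k}$ with $N$ constraints. Satisfiable formulas go to satisfiable instances, and unsatisfiable formulas go to instances of value at most $\tau+\eps$. The running time is polynomial in the stated bound on $N$.
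\begin{enumerate}
\item $\eps>0$ is any constant, and $N\leq n(\log n)^{O_\eps(1)}$.
\item $\eps=(\log\log N)^{-ct}$ and $N\leq n^{t+o(1)}$, for any fixed integer $t\geq1$.
\item $\eps=(\log N)^{-c}$ and $N\leq n^{O(\log\log n)}$.
\item If $G$ is a $p$-group, $\eps=2^{-(\log N)^c}$ and $N\leq2^{(\log n)^{O(1)}}$.
\end{enumerate}
\end{theorem}

Thus the algorithm of~\cite{BZ26} is always optimal unless $\mathbf P=\np$. Under the Exponential Time Hypothesis~\cite{IPZ01}, item~1 shows that for each $\eps>0$ there is a $C$ such that no algorithm running in time $2^{N/(\log N)^C}$ achieves $\tau+\eps$. Exhaustive search takes time $2^{O(N)}$, so this is tight up to a polylogarithmic factor in the exponent. Item~4 covers arbitrary sets $S$ in the additive group of any finite field, as well as all non-abelian $p$-groups.

When the degree is bounded, we determine the order of the next term as well.

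\begin{theorem}\label{thm:degree}
Fix $G$, $S$ and $k\geq3$ with $\tau<1$. There are $c_1,c_2>0$ such that for every $D\geq1$:
\begin{enumerate}
\item A randomized polynomial-time algorithm achieves expected value at least $\tau+c_1/\sqrt D$ on every satisfiable instance of degree $D$, provided that $k$ is odd or the instance is $k$-partite.
\item If $\tau+c_2/\sqrt D<1$, it is $\np$-hard under randomized reductions to distinguish satisfiable $k$-partite instances of degree $D$ from those of value at most $\tau+c_2/\sqrt D$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $k\geq3$ is needed: for $k=2$, $G=\Z_3$ and $S=\{0,1\}$, semidefinite programming beats $\tau$~\cite{Has08}. We do not prove hardness with $\eps=N^{-c}$, and we do not know whether item~4 of Theorem~\ref{thm:main} holds for all groups. We also leave open whether the algorithm of Theorem~\ref{thm:degree} extends to arbitrary instances when $k$ is even.
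\end{remark}

\subsection{Related Work}

The closest earlier works are~\cite{BZ26} and the revised version of~\cite{BK21}, and we use ideas from both. From~\cite{BZ26} we take the use of random elements of $S$ as noise, and the rule of decoding only those coordinates where a representation is nontrivial on $H_S$. From~\cite{BK21} we take the observation that Parseval's identity forces large Fourier coefficients to have small dimension. We also take the idea that overlapping isotypic subspaces yield consistent labels. Both papers start from layered Label Cover, and both treat constant $\eps$ with reductions of large polynomial size. Other variants of equations over groups are studied in~\cite{BS21,BLZ24}.

Our reduction starts from arbitrary bipartite Label Cover. It can therefore use the short PCPs of Moshkovitz and Raz~\cite{MR10} and of Bafna, Minzer and Vyas~\cite{BMV25} as black boxes. Those papers derive analogues of items~1 and~2 for almost satisfiable equations over $\F_2$. Karthik and Minzer~\cite{KM26} recently built multilayered PCPs of quasi-linear size, which suggest another route to item~1. Their construction, like ours, lets one new vertex hold the labels of several old ones.

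An error of the form $2^{-(\log N)^c}$ is known for almost satisfiable equations over $\F_2$; see~\cite{KP06}. Our proof of item~4 follows the line of work that replaces the long code by low-degree polynomials~\cite{BGH15,DG15,GHH17,KS17}. We bound the size of our code by viewing its elements as polynomial maps into a nilpotent group, in the spirit of~\cite{Lei02}.

Theorem~\ref{thm:degree} adapts the algorithm of Barak et al.~\cite{BMO15} for Max-$k$XOR and the degree reduction of Trevisan~\cite{Tre01}. Kramer, Schubert and Eisert~\cite{KSE26} proved hardness with error $O(1/\sqrt D)$ for generalized equations over finite fields, on almost satisfiable instances.

\subsection{Techniques}

\subsubsection{General Groups}
The usual test for a Label Cover edge makes one query to a table over the small alphabet and two queries to a table over the large one. Its analysis has to decode the large table. The difficulty is that a representation of high dimension may split into pieces of low dimension when it is restricted along the projection. In~\cite{BZ26}, the hypothesis on $S$ ensures that the noise damps such representations. In~\cite{BK21}, the difficulty is overcome by averaging over many layers.

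We never decode the large tables. For a right vertex $v$ we introduce two tables over the consistent labelings of \emph{all} its neighbors, and test them against the table of one random neighbor. The $j$-th neighbor defines an operator $T_j$, and the advantage over $\tau$ is controlled by the norm of $\E_jT_j$. Up to a small error, $T_j$ is carried by a few representations, each of which involves a short list of labels. If the lists of two neighbors have disjoint images at $v$, then folding forces $T_jT_{j'}^\star$ to be nearly zero. The Label Cover instance needs neither layers nor smoothness, and the loss in soundness is polynomial.

\subsubsection{$p$-Groups}
This argument only needs the tables to be indexed by suitable \emph{groups} of maps from labels to $G$. After $t$-fold parallel repetition a label has $t$ coordinates, and we use the group generated by the maps that depend on a bounded number of them. For a $p$-group its order is singly exponential in a power of $t$, while the long code is doubly exponential.

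Two new steps are needed. We construct $S$-valued noise that lies in this small group and still damps every representation that involves many symbols in any one coordinate. We then use a commutator identity to show that each surviving representation has a well-defined short list in every coordinate.

\subsection{Organization}
Section~\ref{sec:prelim} states the results on Label Cover and Fourier analysis that we use, and defines our two codes. Section~\ref{sec:alg} gives the algorithm of Theorem~\ref{thm:degree}. Section~\ref{sec:hard} contains the reduction and proves Theorem~\ref{thm:main} and the second part of Theorem~\ref{thm:degree}.

\section{Preliminaries}\label{sec:prelim}

We write $H=H_S$ and assume $\tau<1$, since otherwise there is nothing to prove. Implicit constants may depend on $G$, $S$ and $k$.

\subsection{Label Cover}

\begin{definition}[Label Cover]
An instance $\Psi$ consists of a bipartite multigraph $(U,V,E)$, alphabets $[L]$ and $[R]$, and a map $\pi_e:[L]\to[R]$ for each edge. A labeling $\sigma$ satisfies $e=(u,v)$ if $\pi_e(\sigma(u))=\sigma(v)$. The largest fraction of edges satisfied by a labeling is $\val(\Psi)$. The instance has \emph{right degree} $d$ if every $v\in V$ lies on exactly $d$ edges. The $t$-fold repetition $\Psi^t$ has edge set $E^t$ and applies the projections coordinatewise.
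\end{definition}

\begin{theorem}[Hardness of Label Cover]\label{thm:lc}
There are polynomial-time reductions from $3$-SAT of size $n$ to Label Cover that give value $1$ on satisfiable formulas and value at most $\delta$ on the others, with either of the following parameters.
\begin{enumerate}
\item[(a)] \cite{BMV25} $\delta>0$ is any constant, $|E|\leq n(\log n)^{O_\delta(1)}$ and $L=O_\delta(1)$.
\item[(b)] \cite{MR10} $\delta=\delta(n)\geq1/\log n$, $|E|\leq n^{1+o(1)}$ and $\log L\leq\poly(1/\delta)$.
\end{enumerate}
In both cases we may take the right degree to be $d=\poly(1/\delta)$.
\end{theorem}

The last sentence is the standard degree reduction of~\cite{MR10}, which we recall. Place on the edges at each $v$ a $d$-regular expander $X_v$ whose nontrivial normalized eigenvalues have modulus at most $\delta$. A power of a constant-degree expander gives $d=\poly(1/\delta)$. Replace $v$ by one vertex for each edge $e$ at $v$, and give it copies of the $d$ edges adjacent to $e$ in $X_v$. This preserves satisfiability and multiplies $|E|$ by $d$. Fix labels on $U$. Let $f_r$ be the indicator of the edges at $v$ whose left label projects to $r$, and let $p_r$ be its mean. Then
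\[
\E_e\max_r(X_vf_r)(e)\leq\max_rp_r+\Big(\sum_r\|X_vf_r-p_r\|_2^2\Big)^{1/2}\leq\max_rp_r+\delta .
\]
So the value grows by at most $\delta$, and it suffices to start from $\delta/2$.

\begin{theorem}[Dinur and Steurer~\cite{DS14}]\label{thm:ds}
Every Label Cover instance satisfies $\val(\Psi^t)\leq(4\,\val(\Psi))^{t/4}$.
\end{theorem}

\subsection{Fourier analysis}

All representations are unitary, and $\irr(K)$ is the set of irreducible representations of a finite group $K$ up to isomorphism. A \emph{linear character} is a representation of dimension one. We use the operator norm and the unnormalized Hilbert--Schmidt norm. The following facts are standard~\cite{Ter99}.

\begin{fact}\label{fact:rep}
Let $K$ be a finite group.
\begin{enumerate}
\item The sum $\sum_{\alpha\in\irr(K)}\dim(\alpha)\trace\,\alpha(x)$ is $|K|$ if $x=1$, and is $0$ otherwise.
\item (Parseval) For matrix-valued $F$ on $K$, $\sum_{\alpha}\dim(\alpha)\hs{\E_xF(x)\otimes\alpha(x)}^2=\E_x\hs{F(x)}^2$.
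\item The irreducible representations of a direct product are the tensor products of irreducible representations of its factors.
\item Let $M$ be normal in $K$ and $\alpha\in\irr(K)$. If $\alpha(M)$ fixes a nonzero vector, then $\alpha$ is trivial on $M$. Otherwise $\E_{x\in M}\alpha(x)=0$.
\end{enumerate}
\end{fact}

Note that a linear character of $G$ is constant on $S$ if and only if it is trivial on $H$.

\subsection{Functions on $[L]^t$}\label{sec:codes}

For $\Omega\subseteq[L]^I$, the maps $\Omega\to G$ form a group under pointwise multiplication. Let $K_\Delta(\Omega)$ be the subgroup generated by the maps that depend on at most $\Delta$ coordinates. We identify $g\in G$ with a constant map. For $X\subseteq\Omega$, we write $g_X$ for the map equal to $g$ on $X$ and to $1$ elsewhere.

A \emph{code} is a group $K=K_\Delta([L]^t)$ together with a \emph{noise distribution} $\nu$ on the $S$-valued members of $K$. We use two codes.

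\paragraph{The long code.} Here $\Delta=t$, so $K$ contains all maps $[L]^t\to G$, and $\nu$ is uniform on all $S$-valued maps.

\paragraph{The short code.} Here $G$ is a $p$-group, of order $q$. We first define an elementary abelian $p$-group $Z$ and a map $\varphi:Z\to S$. If $|S|=1$, let $Z=\{0\}$. Otherwise fix $s_0\in S$, identify $S$ with a subset of $\F_q$, and let $Z=\F_q^S$. For $s\neq s_0$, let $\varphi$ take the value $s$ on the line
\[
Z_s=\{\zeta\in Z:\ \zeta_{s_0}=s,\ \text{and }\zeta_{s'}=0\text{ for all }s'\notin\{s_0,s\}\}.
\]
These lines are disjoint. Let $\varphi$ take the value $s_0$ everywhere else.

To sample $\V s\sim\nu$, choose independent uniformly random functions $\xi_1,\dots,\xi_t:[L]\to Z$ and put
\[
\V s(a)=\varphi\big(\xi_1(a_1)+\dots+\xi_t(a_t)\big).
\]
We take $\Delta$ from Claim~\ref{claim:member} below. That claim shows that $\V s\in K$, because $\V s$ is a product of maps of the form considered there.

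\subsection{Important claims}

The three claims in this subsection concern the short code.

\begin{claim}\label{claim:member}
There is $\Delta\geq2$, depending only on $G$ and $S$, with the following property. For all functions $\xi_1,\dots,\xi_t:[L]\to Z$ and all $i\in[t]$, $b\in[L]$, $r\in Z$ and $g\in G$, we have $g_X\in K_\Delta([L]^t)$, where
\[
X=\Big\{a:\ a_i=b,\ \sum_m\xi_m(a_m)=r\Big\}.
\]
\end{claim}
\begin{proof}
Work in the commutative group ring $(\Z/q\Z)[Z]$, with basis $[\zeta]$ for $\zeta\in Z$. Each element $[\zeta]-1$ is nilpotent, since its $p$-th power is divisible by $p$. There are finitely many of them, so for some $\Delta\geq2$ every product of $\Delta$ such elements is zero. Hence
\[
\Big[\sum_m\xi_m(a_m)\Big]=\sum_{T\subseteq[t],\ |T|<\Delta}\ \prod_{m\in T}\big([\xi_m(a_m)]-1\big).
\]
Take the coefficient of $[r]$ and multiply by the indicator of $a_i=b$. This writes the indicator of $X$, modulo $q$, as a sum of functions $f$ of at most $\Delta$ coordinates each. As $g^q=1$, the map $g_X$ is the product of the corresponding maps $a\mapsto g^{f(a)}$.
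\end{proof}

\begin{claim}\label{claim:size}
For $\Omega\subseteq[L]^I$, we have $\log_p|K_\Delta(\Omega)|\leq q^2(|I|L+1)^{\Delta q}$.
\end{claim}
\begin{proof}
By the regular representation and Sylow's theorem, $G$ embeds in the group of upper unitriangular $q\times q$ matrices over $\F_p$. A function of $\Delta$ coordinates is a polynomial of degree at most $\Delta$ in the $|I|L$ indicators of the events $\omega_i=b$. Consider the unitriangular matrix-valued maps on $\Omega$ whose $(m,m')$ entry is such a polynomial of degree at most $\Delta(m'-m)$, for all $m<m'$. They are closed under multiplication and include the generators of $K_\Delta(\Omega)$. Counting coefficients gives the bound.
\end{proof}

\begin{claim}\label{claim:selector}
Let $(\chi_r)_{r\in Z}$ be linear characters of $G$ whose product $\chi$ is nontrivial on $H$. Then the function $\zeta\mapsto\prod_r\chi_r(\varphi(\zeta+r))$ on $Z$ is not constant.
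\end{claim}
\begin{proof}
Since $\chi$ is not constant on $S$, we have $|S|\geq2$ and $\chi(s)\neq\chi(s_0)$ for some $s\in S$. Let $W=\{\zeta:\zeta_s=0\}$, whose size is a multiple of $q$. Every translate of $W$ meets $Z_s$ in exactly one point, and meets each other line $Z_{s'}$ in $0$ or $q$ points. So the number of its points where $\varphi=s_0$ is $-1$ modulo $q$. As $\chi_r^q=1$,
\[
\prod_{\zeta\in W}\ \prod_{r\in Z}\chi_r(\varphi(\zeta+r))=\prod_{r\in Z}\chi_r(s)\chi_r(s_0)^{-1}=\chi(s)\chi(s_0)^{-1}\neq1.
\]
If the function were constant, the left side would be the $|W|$-th power of a $q$-th root of unity, which is $1$.
\end{proof}

\section{An Approximation Algorithm}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:degree}, part 1]
Let the instance have $m$ constraints and a satisfying assignment $a^*$. Reducing modulo $H$ gives a solvable linear system over the abelian group $Q=G/H$. Using the Smith normal form, sample a uniformly random solution. It assigns a coset $Y_i$ of $H$ to each variable $i$.

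For a set $e$ of $k$ variables, let $m_e$ be the number of constraints whose variable set is $e$. Define $f_e$ on $\prod_{i\in e}Y_i$ as the number of these constraints that are satisfied, minus $\tau m_e$. If one variable of a constraint is uniform in its coset and the others are fixed in theirs, the product is uniform in the coset containing $S$. Hence $f_e$ has mean zero in each variable separately.

Call $e$ \emph{good} if $a_i^*\in Y_i$ for all $i\in e$. In that case $f_e(a^*)=(1-\tau)m_e$. The restriction of the random solution to $e$ is uniform on a coset in $Q^e$ that contains the image of $a^*$. So $e$ is good with probability at least $|Q|^{-k}$.

\paragraph{The greedy step.} If the instance is $k$-partite, let $I$ be the set of variables in the first position. Otherwise put each variable in $I$ independently with probability $1/2$. For $j\notin I$, choose $a_j\in Y_j$ uniformly. For $i\in I$ and $b\in Y_i$, let
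\[
g_i(b)=\sum_{e:\ e\cap I=\{i\}}f_e(b,a).
\]
Let $b_i$ maximize $g_i$, and put $\Gamma=\sum_{i\in I}g_i(b_i)$. Since $g_i$ sums to zero, $g_i(b_i)\geq|g_i(b)|/|H|$ for every $b\in Y_i$.

Let $\mu_i$ be the sum of $m_e$ over the good sets $e$ with $e\cap I=\{i\}$. Then $\mu_i\leq D$ and $\E\sum_i\mu_i=\Omega(m)$. Fix the cosets and $I$, and suppose $\mu_i>0$, so that $a_i^*\in Y_i$. As a function of $a$, the variable $X=g_i(a_i^*)$ is a sum of pairwise orthogonal terms, each depending on $k-1$ coordinates. Thus
\[
\E X^2\geq|H|^{1-k}(1-\tau)^2\mu_i.
\]
Hypercontractivity on finite product spaces~\cite[Chapter 10]{OD14} gives $\E X^4\leq(9|H|)^{k-1}(\E X^2)^2$. By H\"older's inequality,
\[
\E|X|\geq(\E X^2)^{3/2}(\E X^4)^{-1/2}=\Omega(\sqrt{\mu_i})=\Omega(\mu_i/\sqrt D).
\]
Therefore $\E\Gamma=\Omega(m/\sqrt D)$. In the $k$-partite case the assignment $(a,b)$ satisfies exactly $\tau m+\Gamma$ constraints, and we are done.

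\paragraph{Odd arity.} Let $u_i$ be the uniform distribution on $Y_i$. For vectors $w_i\in\mathbb R^{Y_i}$, put
\[
F(w)=\sum_e\ \sum_{y\in\prod_{i\in e}Y_i}f_e(y)\prod_{i\in e}w_i(y_i).
\]
If each $u_i+w_i$ is a probability distribution, then sampling the variables independently from them satisfies $\tau m+F(w)$ constraints in expectation.

For $\lambda\in[0,1]$, let $w_j^\lambda=\mathbf 1_{a_j}-u_j$ for $j\notin I$, and $w_i^\lambda=\lambda(\mathbf 1_{b_i}-u_i)$ for $i\in I$. Then $F(w^\lambda)$ is a polynomial in $\lambda$ of degree at most $k$, with linear coefficient $\Gamma$. By interpolation, some $\lambda\in\{0,1/k,\dots,1\}$ has $|F(w^\lambda)|=\Omega(\Gamma)$. If $F(w^\lambda)\geq0$, sample using $w^\lambda$. Otherwise use $-w^\lambda/|H|$. This also gives probability distributions, since the entries of $w^\lambda$ are at most $1$. As $k$ is odd, $F(-w^\lambda/|H|)=|H|^{-k}|F(w^\lambda)|$. In both cases the expected gain over $\tau m$ is $\Omega(\Gamma)$.
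\end{proof}

\section{Hardness of $\lin{3}$}\label{sec:hard}

It suffices to construct $3$-partite instances. For $k>3$, append the same $k-3$ new variables to the end of every constraint. This does not change the value, because their product can be absorbed into the variables in the third position.

\paragraph{Main Reduction.} Let $\Psi$ be a Label Cover instance of right degree $d$. Fix $t\geq1$, and let $(K,\nu)$ be one of the codes of Section~\ref{sec:codes}. For $v\in V$, denote its neighbors by $u_{v,1},\dots,u_{v,d}$ and the corresponding projections by $\pi_{v,1},\dots,\pi_{v,d}$. For $\V v\in V^t$, define
\[
\Omega_{\V v}=\big\{\omega\in[L]^{t\times d}:\ \pi_{v_i,1}(\omega_{i,1})=\dots=\pi_{v_i,d}(\omega_{i,d})\text{ for all }i\in[t]\big\},\qquad K_{\V v}=K_\Delta(\Omega_{\V v}).
\]
If $\Omega_{\V v}$ is empty then $K_{\V v}$ is the trivial group, which affects nothing below.

Each $\V j\in[d]^t$ specifies an edge of $\Psi^t$ at $\V v$. Write $\V u_{\V j}$ for its left endpoint and $\pi_{\V j}$ for its projection, suppressing $\V v$ from the notation. Let $\pr_{\V j}(\omega)=(\omega_{1,j_1},\dots,\omega_{t,j_t})$. By the definition of $\Omega_{\V v}$,
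\begin{equation}\label{eq:center}
\pi_{\V j}\circ\pr_{\V j}\text{ is the same map on }\Omega_{\V v}\text{ for all }\V j.
\end{equation}
The map $\iota_{\V j}(\V x)=\V x\circ\pr_{\V j}$ is a homomorphism $K\to K_{\V v}$ that preserves constants.

The variables of our instance $\Phi$ are the entries of tables $A_{\V u}:K\to G$ for $\V u\in U^t$, and $B_{\V v},C_{\V v}:K_{\V v}\to G$ for $\V v\in V^t$. The tables $A_{\V u}$ are \emph{folded on the right}: $A_{\V u}(\V xg)=A_{\V u}(\V x)g$ for all $g\in G$. To enforce this we keep one variable for each coset $\V xG$. The constant $g$ is then placed in the literal of the second variable of the constraint. The constraints are generated by the following test.
\begin{enumerate}
\item Choose $\V v\in V^t$ and $\V j\in[d]^t$ uniformly.
\item Choose $\V x\in K$ and $\V y\in K_{\V v}$ uniformly, and choose $\V s\sim\nu$, all independently.
\item Let $\V z=\V y^{-1}\,\iota_{\V j}(\V x^{-1}\V s)$.
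\item Accept if $A_{\V u_{\V j}}(\V x)\,B_{\V v}(\V y)\,C_{\V v}(\V z)\in S$.
\end{enumerate}

The instance is $3$-partite. To avoid weights, repeat the constraints for $\V v$ exactly $\kappa/|K_{\V v}|$ times, where $\kappa$ is a common multiple of the orders $|K_{\V v}|$. For the long code take $\kappa=|G|^{L^{dt}}$. For the short code the orders are powers of $p$, and we take the largest one. Using Claim~\ref{claim:size}, the number of constraints satisfies
\begin{equation}\label{eq:size}
N\leq|E|^t\,|G|^{3L^{dt}}\quad\text{(long code)},\qquad N\leq|E|^t\,2^{(2tdL)^{O(1)}}\quad\text{(short code)}.
\end{equation}
The groups can be listed by closing their generators under multiplication, so $\Phi$ is constructed in time polynomial in these bounds.

\subsection{Completeness}

Suppose that $\sigma$ satisfies every edge of $\Psi$, and extend it coordinatewise to $U^t$. For each $\V v$, the array $\omega_{i,j}=\sigma(u_{v_i,j})$ lies in $\Omega_{\V v}$, and $\pr_{\V j}(\omega)=\sigma(\V u_{\V j})$. Set $A_{\V u}(\V x)=\V x(\sigma(\V u))$, $B_{\V v}(\V y)=\V y(\omega)$ and $C_{\V v}(\V z)=\V z(\omega)$. The tables $A_{\V u}$ are folded. With $a=\sigma(\V u_{\V j})$, the tested product is
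\[
\V x(a)\cdot(\V y\V z)(\omega)=\V x(a)\,\V x(a)^{-1}\V s(a)=\V s(a)\in S.
\]
So $\Phi$ is satisfiable.

\subsection{Soundness}

Fix $\theta\in(0,1)$ that bounds the modulus of the mean of every non-constant sequence of $|G|$-th roots of unity of length $|S|$, and, for the short code, of length $|Z|$. It depends only on $G$ and $S$. For $\eta\in(0,1/2]$, let
\[
\ell=\log_2\frac{|G|}{\eta^2}+\frac{\log(1/\eta)}{\log(1/\theta)}=O(\log(1/\eta)).
\]
Put $\Lambda=\ell$ for the long code, and $\Lambda=\ell^t$ for the short code.

\begin{lemma}\label{lem:sound}
For every $\eta\in(0,1/2]$,
\[
\val(\Phi)\leq\tau+|S|\Big(2\eta+\frac{|G|^2\Lambda^2}{\eta^4}\,\val(\Psi^t)\Big)^{1/2}.
\]
\end{lemma}

For $\alpha\in\irr(K)$, write $\hat\nu(\alpha)=\E_{\V s\sim\nu}\alpha(\V s^{-1})$. Call $\alpha$ \emph{tame} if $\dim(\alpha)\leq|G|/\eta^2$ and $\op{\hat\nu(\alpha)}>\eta$. The choice of code enters the analysis only through the next lemma, which we prove in Sections~\ref{sec:long} and~\ref{sec:short}.

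\begin{lemma}\label{lem:lists}
Each tame $\alpha$ has a list $J(\alpha)\subseteq[L]^t$ of size at most $\Lambda$ such that the following holds for all $\V v,\V j,\V j'$. If $\alpha,\alpha'$ are tame and $\pi_{\V j}(J(\alpha))\cap\pi_{\V j'}(J(\alpha'))=\emptyset$, then every constant $h\in H$ factors in $K_{\V v}$ as
\[
h=\iota_{\V j}(\V x)\,\iota_{\V j'}(\V x')\qquad\text{with }\V x\in\ker\alpha\text{ and }\V x'\in\ker\alpha'.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Fix an assignment, and let $w\in G$ be the random product formed by the test. By Fact~\ref{fact:rep}(1),
\begin{equation}\label{eq:expand}
\Pr[w\in S]=\frac1{|G|}\sum_{\rho\in\irr(G)}\ \sum_{s\in S}\dim(\rho)\,\trace\big(\E[\rho(w)]\,\rho(s)^{-1}\big).
\end{equation}
The representations trivial on $H$ are the $|G|/|H|$ linear characters of $G/H$. Together they contribute at most $\tau$. Now fix $\rho$ that is nontrivial on $H$, so that $\E_{h\in H}\rho(h)=0$.

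\paragraph{Passing to operators.} Fix $\V v$. Let $\lambda$ be the left regular representation of $K_{\V v}$, given by $(\lambda(\V r)f)(\V y)=f(\V r^{-1}\V y)$. On $\mathbb C^{\dim(\rho)}\otimes L^2(K_{\V v})$ define the contractions
\[
T_{\V j}=\E_{\V x,\V s}\ \rho(A_{\V u_{\V j}}(\V x))\otimes\lambda\big(\iota_{\V j}(\V s^{-1}\V x)\big),\qquad T_{\V v}^{\rho}=\E_{\V j}T_{\V j}.
\]
In the test, $\V z$ is uniform and independent of $(\V j,\V x,\V s)$, and $\V y=\iota_{\V j}(\V x^{-1}\V s)\V z^{-1}$. Letting $T^\rho_{\V v}$ act on each column of the matrix-valued function $\rho\circ B_{\V v}$, we get
\[
\E[\rho(w)\mid\V v]=\E_{\V z}\Big[\big(T_{\V v}^\rho(\rho\circ B_{\V v})\big)(\V z^{-1})\ \rho(C_{\V v}(\V z))\Big].
\]
Since $\rho$ is unitary, Cauchy--Schwarz bounds the Hilbert--Schmidt norm of this matrix by $\sqrt{\dim(\rho)}\op{T_{\V v}^\rho}$. So each trace in~\eqref{eq:expand} for this $\rho$ has modulus at most $\dim(\rho)\E_{\V v}\op{T^\rho_{\V v}}$. Using $\sum_\rho\dim(\rho)^2=|G|$,
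\begin{equation}\label{eq:norm}
\Pr[w\in S]\leq\tau+|S|\max_\rho\E_{\V v}\op{T^\rho_{\V v}},
\end{equation}
where $\rho$ ranges over the irreducible representations nontrivial on $H$. Moreover $\op{T}^2=\op{TT^\star}$ for any operator $T$, so for independent $\V j,\V j'$,
\begin{equation}\label{eq:pairs}
\Big(\E_{\V v}\op{T^\rho_{\V v}}\Big)^2\leq\E_{\V v,\V j,\V j'}\op{T_{\V j}T_{\V j'}^\star}.
\end{equation}

\paragraph{Using folding.} For $h\in H$, the substitution $\V x\mapsto\V xh$ shows that $T_{\V j}(\rho(h)\otimes\lambda(h))=T_{\V j}$. Equivalently, $T_{\V j}(I\otimes\lambda(h))=T_{\V j}(\rho(h)^{-1}\otimes I)$. Averaging over $h$ gives
\begin{equation}\label{eq:fold}
T_{\V j}\Pi=0,\qquad\text{where }\Pi=\E_{h\in H}I\otimes\lambda(h).
\end{equation}

\paragraph{Heavy representations.} For $\V u\in U^t$ and $\alpha\in\irr(K)$, let
\[
F_{\V u}(\alpha)=\E_{\V x}\rho(A_{\V u}(\V x))\otimes\alpha(\V x),\qquad T_{\V u}(\alpha)=(I\otimes\hat\nu(\alpha))\,F_{\V u}(\alpha).
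\]
Call $\alpha$ \emph{heavy} at $\V u$ if $\op{T_{\V u}(\alpha)}>\eta$. Both factors of $T_{\V u}(\alpha)$ are contractions, so a heavy $\alpha$ has $\op{\hat\nu(\alpha)}>\eta$ and $\hs{F_{\V u}(\alpha)}>\eta$. By Parseval, $\sum_\alpha\dim(\alpha)\hs{F_{\V u}(\alpha)}^2=\dim(\rho)\leq|G|$. Hence at most $|G|/\eta^2$ representations are heavy at $\V u$, and all of them are tame. Define
\[
\mathcal L(\V u)=\bigcup_{\alpha\text{ heavy at }\V u}J(\alpha),\qquad\text{so that}\quad|\mathcal L(\V u)|\leq|G|\Lambda/\eta^2.
\]

Decompose the representation $\lambda\circ\iota_{\V j}$ of $K$ into irreducibles. In this decomposition $T_{\V j}$ is block diagonal, with the block $T_{\V u_{\V j}}(\alpha)$ for each copy of $\alpha$. Let $P_{\V j,\alpha}$ be the identity of $\mathbb C^{\dim(\rho)}$ tensored with the orthogonal projection onto the copies of $\alpha$. It commutes with $T_{\V j}$. Let $P_{\V j}$ be the sum of $P_{\V j,\alpha}$ over the $\alpha$ that are heavy at $\V u_{\V j}$. Then
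\begin{equation}\label{eq:light}
\op{T_{\V j}-T_{\V j}P_{\V j}}\leq\eta.
\end{equation}

\paragraph{Disjoint lists give nearly orthogonal operators.} Suppose that $\pi_{\V j}(\mathcal L(\V u_{\V j}))$ and $\pi_{\V j'}(\mathcal L(\V u_{\V j'}))$ are disjoint. Let $\alpha$ be heavy at $\V u_{\V j}$ and $\alpha'$ be heavy at $\V u_{\V j'}$. Factor $h\in H$ as in Lemma~\ref{lem:lists}. The first factor acts trivially on the range of $P_{\V j,\alpha}$, and the second acts trivially on the range of $P_{\V j',\alpha'}$. Hence
\[
P_{\V j,\alpha}(I\otimes\lambda(h))P_{\V j',\alpha'}=P_{\V j,\alpha}P_{\V j',\alpha'}.
\]
Averaging over $h$ and applying~\eqref{eq:fold},
\[
T_{\V j}P_{\V j,\alpha}P_{\V j',\alpha'}=T_{\V j}P_{\V j,\alpha}\Pi P_{\V j',\alpha'}=P_{\V j,\alpha}T_{\V j}\Pi P_{\V j',\alpha'}=0.
\]
Summing over $\alpha$ and $\alpha'$ gives $T_{\V j}P_{\V j}P_{\V j'}T_{\V j'}^\star=0$. By~\eqref{eq:light}, $\op{T_{\V j}T_{\V j'}^\star}\leq2\eta$.

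\paragraph{Decoding strategy.} Let $\beta$ be the probability, over $\V v,\V j,\V j'$, that the two projected lists intersect. We have shown that the right side of~\eqref{eq:pairs} is at most $2\eta+\beta$.

Draw two independent labelings $\sigma,\sigma'$ of $U^t$. Each gives $\V u$ a uniform label from $\mathcal L(\V u)$, or an arbitrary label if that list is empty. Label each $\V v$ by $\pi_{\V j'}(\sigma'(\V u_{\V j'}))$ for a random $\V j'$, and label $U^t$ by $\sigma$. The pair $(\V v,\V j)$ is a uniform edge of $\Psi^t$. It is satisfied with probability at least $\beta\,(|G|\Lambda/\eta^2)^{-2}$. Therefore $\beta\leq|G|^2\Lambda^2\eta^{-4}\val(\Psi^t)$, and the lemma follows from~\eqref{eq:norm} and~\eqref{eq:pairs}.
\end{proof}

\subsubsection{Lists for the long code}\label{sec:long}

\begin{proof}[Proof of Lemma~\ref{lem:lists} for the long code]
Write $\alpha=\bigotimes_{a\in[L]^t}\alpha_a$ with $\alpha_a\in\irr(G)$, and let
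\[
J(\alpha)=\{a:\ \alpha_a\text{ is nontrivial on }H\}.
\]
At most $\log_2\dim(\alpha)$ factors have dimension two or more. For every other $a\in J(\alpha)$, the linear character $\alpha_a$ is not constant on $S$, so $|\E_{s\in S}\alpha_a(s^{-1})|\leq\theta$. As $\hat\nu(\alpha)=\bigotimes_a\E_{s\in S}\alpha_a(s^{-1})$, we obtain
\[
\op{\hat\nu(\alpha)}\leq\theta^{|J(\alpha)|-\log_2\dim(\alpha)}.
\]
For tame $\alpha$ this gives $|J(\alpha)|\leq\ell$.

Now suppose that $Y=\pi_{\V j}(J(\alpha))$ is disjoint from $\pi_{\V j'}(J(\alpha'))$. Let
\[
X=\{a:\pi_{\V j}(a)\notin Y\},\qquad X'=\{a:\pi_{\V j'}(a)\in Y\}.
\]
Then $X$ avoids $J(\alpha)$ and $X'$ avoids $J(\alpha')$. So for $h\in H$ we have $h_X\in\ker\alpha$ and $h_{X'}\in\ker\alpha'$. By~\eqref{eq:center}, the preimages $\pr_{\V j}^{-1}(X)$ and $\pr_{\V j'}^{-1}(X')$ partition $\Omega_{\V v}$. Hence $\iota_{\V j}(h_X)\iota_{\V j'}(h_{X'})=h$.
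\end{proof}

\subsubsection{Lists for the short code}\label{sec:short}

\begin{proof}[Proof of Lemma~\ref{lem:lists} for the short code]
Fix a tame $\alpha$ and a coordinate $i\in[t]$. For $b\in[L]$ let $X_b=\{a:a_i=b\}$, and define
\[
J_i(\alpha)=\{b:\ \alpha(h_{X_b})\neq I\text{ for some }h\in H\}.
\]
We show that $|J_i(\alpha)|\leq\ell$.

Let $M_b$ consist of the members of $K$ that equal $1$ outside $X_b$. Each $M_b$ is normal in $K$, and these subgroups generate their direct product $M$. By Claim~\ref{claim:member}, $\nu$ is supported on $M$. Let $\gamma=\bigotimes_b\gamma_b$, with $\gamma_b\in\irr(M_b)$, be any irreducible constituent of the restriction of $\alpha$ to $M$.

\begin{claim}\label{claim:scalar}
If $\dim(\gamma_b)=1$, then $\alpha(h_{X_b})=\gamma_b(h_{X_b})I$ for every $h\in G$.
\end{claim}
\begin{proof}
The subgroup $[M_b,M_b]$ is normal in $K$ and fixes the subspace on which $M$ acts by $\gamma$. By Fact~\ref{fact:rep}(4), $\alpha$ is trivial on it. The group $K$ is generated by the maps $g_W$, where $W\subseteq[L]^t$ is defined by fixing at most $\Delta$ coordinates. Since $\Delta\geq2$, we can write $W=W_1\cap W_2$, where each of $W_1,W_2$ fixes at most $\Delta-1$ coordinates. Then $h_{X_b\cap W_1}$ and $g_{X_b\cap W_2}$ both lie in $M_b$. Commutators are computed pointwise, so
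\[
[h_{X_b},\,g_W]=[h,g]_{X_b\cap W}=[h_{X_b\cap W_1},\,g_{X_b\cap W_2}]\in[M_b,M_b].
\]
Thus $\alpha(h_{X_b})$ commutes with all of $\alpha(K)$, and it is a scalar by Schur's lemma. Restricting to $\gamma$ identifies the scalar.
\end{proof}

Now condition on the functions $\xi_m$ for $m\neq i$, and let
\[
X_{b,r}=\Big\{a\in X_b:\ \sum_{m\neq i}\xi_m(a_m)=r\Big\}.
\]
All maps $g_{X_{b,r}}$ lie in $M_b$, by Claim~\ref{claim:member} with the $i$-th function set to zero. The component of $\V s$ in $M_b$ is
\[
\V s_b=\prod_{r\in Z}\varphi(\xi_i(b)+r)_{X_{b,r}}.
\]
It depends only on $\xi_i(b)$, so these components are conditionally independent.

Suppose that $b\in J_i(\alpha)$ and $\dim(\gamma_b)=1$. The maps $\chi_r(g)=\gamma_b(g_{X_{b,r}})$ are linear characters of $G$. Their product is $g\mapsto\gamma_b(g_{X_b})$, which is nontrivial on $H$ by Claim~\ref{claim:scalar}. By Claim~\ref{claim:selector},
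\[
\gamma_b(\V s_b)=\prod_r\chi_r(\varphi(\xi_i(b)+r))
\]
is a non-constant function of $\xi_i(b)$. So its mean has modulus at most $\theta$.

At most $\log_2\dim(\alpha)$ of the $\gamma_b$ have dimension two or more. Multiplying over $b$ and then averaging over the conditioning,
\[
\op{\E_{\V s}\gamma(\V s^{-1})}\leq\theta^{|J_i(\alpha)|-\log_2\dim(\alpha)}.
\]
The right side does not depend on $\gamma$, so it also bounds $\op{\hat\nu(\alpha)}$. As $\alpha$ is tame, $|J_i(\alpha)|\leq\ell$.

Set $J(\alpha)=J_1(\alpha)\times\dots\times J_t(\alpha)$, which has size at most $\ell^t$. Suppose that $\pi_{\V j}(J(\alpha))$ and $\pi_{\V j'}(J(\alpha'))$ are disjoint. Both are product sets, so for some $i$ the set $Y=\pi_{v_i,j_i}(J_i(\alpha))$ is disjoint from $\pi_{v_i,j'_i}(J_i(\alpha'))$. Let
\[
X=\{a:\pi_{v_i,j_i}(a_i)\notin Y\},\qquad X'=\{a:\pi_{v_i,j_i'}(a_i)\in Y\}.
\]
For $h\in H$, the map $h_X$ is a product of maps $h_{X_b}$ with $b\notin J_i(\alpha)$, so it lies in $\ker\alpha$. Likewise $h_{X'}\in\ker\alpha'$. As before, \eqref{eq:center} gives $\iota_{\V j}(h_X)\iota_{\V j'}(h_{X'})=h$.
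\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $N\geq n$ by repeating constraints. For the long code, suppose that $\val(\Psi^t)\leq\epsilon_0\leq2^{-6}$, and take $\eta=\epsilon_0^{1/6}$ in Lemma~\ref{lem:sound}. Then $\Lambda^2\eta^{-4}\epsilon_0=O(\eta)$, so $\val(\Phi)\leq\tau+O(\epsilon_0^{1/12})$. By Theorem~\ref{thm:ds}, it follows that
\begin{equation}\label{eq:transfer}
\val(\Psi)\leq\delta\quad\Longrightarrow\quad\val(\Phi)\leq\tau+O\big((4\delta)^{t/48}\big).
\end{equation}
We combine this with the size bound~\eqref{eq:size}.

\emph{Item 1.} Use Theorem~\ref{thm:lc}(a) with a sufficiently small constant $\delta$, and the long code with $t=1$. Then $N=O_\eps(|E|)$.

\emph{Item 2.} In Theorem~\ref{thm:lc}(b) we have $L^d\leq\exp(\delta^{-b})$ for an absolute constant $b$ and all small $\delta$. Take $\delta=(\log\log n)^{-1/(2b)}$ and the long code. For fixed $t$,
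\[
L^{dt}\leq\exp(t\sqrt{\log\log n})=o(\log n),
\]
so $N\leq n^{t+o(1)}$. The error in~\eqref{eq:transfer} is $O_t((\log\log n)^{-t/(96b)})$. This is at most $(\log\log N)^{-ct}$ for $c\leq1/(100b)$ and large $n$.

\emph{Item 3.} Use Theorem~\ref{thm:lc}(a) with $\delta=1/8$, so that $L$ and $d$ are constants. Use the long code with the largest $t$ for which $L^{dt}\leq\log n$. Then $t=\Theta(\log\log n)$ and $N\leq n^{O(t)}$. The error is $O(2^{-t/48})=(\log N)^{-\Omega(1)}$.

\emph{Item 4.} Let $t=\lceil\log_2n\rceil$. Let $\Psi$ be the $\lceil48\log_2t\rceil$-fold repetition of the instance used in item~3. Then $L,d\leq t^{O(1)}$ and $|E|\leq n^{O(\log t)}$. For an unsatisfiable formula, Theorem~\ref{thm:ds} gives $\val(\Psi)\leq t^{-12}$, and then $\val(\Psi^t)\leq2^{t/2}t^{-3t}$. Use the short code and $\eta=2^{-t}$. Then $\ell=O(t)$, and for large $n$,
\[
\frac{|G|^2\Lambda^2}{\eta^4}\val(\Psi^t)\leq|G|^2\,\ell^{2t}\,2^{4t}\,2^{t/2}\,t^{-3t}=\big(O(1/t)\big)^t\leq2^{-t}.
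\]
Lemma~\ref{lem:sound} gives $\val(\Phi)\leq\tau+O(n^{-1/2})$. By~\eqref{eq:size}, $\log N\leq(\log n)^{O(1)}$. So the error is at most $2^{-(\log N)^c}$ for a small enough $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}, part 2]
We follow Trevisan~\cite{Tre01}. By taking $c_2$ large we may assume $D\geq40k$. Start with an instance from Theorem~\ref{thm:main}(1) with $\eps=1/\sqrt D$ and an even number $m$ of constraints. Make one copy of each variable for each of its occurrences, giving $km$ copies in all. Sample $Dm/2$ constraints independently: for each, choose a uniform original constraint and replace each of its variables by a uniform copy. Then delete every sampled constraint that contains a copy occurring more than $D$ times. The result is $k$-partite, has degree $D$, and is satisfiable whenever the original is.

Suppose that the original has value at most $\tau+\eps$, and fix an assignment to the copies. Choosing a random copy of each variable gives a random assignment to the original instance. So each sample is satisfied with probability at most $\tau+\eps$. Put $\gamma=\sqrt{(k\ln|G|+3)/D}$. By Hoeffding's inequality and a union bound, the value before deletion exceeds $\tau+\eps+\gamma$ with probability at most $|G|^{km}e^{-\gamma^2Dm}\leq e^{-3}$.

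A given copy appears in each sample with probability $1/m$. Fix a sample and one of its $k$ copies. The number of other samples containing that copy has mean and variance at most $D/2$. By Chebyshev's inequality it is at least $D$ with probability at most $2/D$. By Markov's inequality, with probability at least $9/10$ we delete at most a fraction $20k/D$ of the samples. Hence, with probability at least $4/5$, the final value is at most
\[
\frac{\tau+\eps+\gamma}{1-20k/D}=\tau+O(1/\sqrt D).\qedhere
\]
\end{proof}

\begin{thebibliography}{BMO+15}\small

\bibitem[BGH+15]{BGH15} B.~Barak, P.~Gopalan, J.~H{\aa}stad, R.~Meka, P.~Raghavendra and D.~Steurer. Making the long code shorter. \emph{SIAM J. Comput.}, 44(5), 2015.

\bibitem[BK21]{BK21} A.~Bhangale and S.~Khot. Optimal inapproximability of satisfiable $k$-LIN over non-abelian groups. \emph{STOC}, 2021. Revised version: arXiv:2009.02815.

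\bibitem[BL\v{Z}24]{BLZ24} S.~Butti, A.~Larrauri and S.~\v{Z}ivn\'y. Optimal inapproximability of promise equations over finite groups. arXiv:2411.01630, 2024.

\bibitem[BMO+15]{BMO15} B.~Barak, A.~Moitra, R.~O'Donnell, P.~Raghavendra, O.~Regev, D.~Steurer, L.~Trevisan, A.~Vijayaraghavan, D.~Witmer and J.~Wright. Beating the random assignment on constraint satisfaction problems of bounded degree. arXiv:1505.03424, 2015.

\bibitem[BMV25]{BMV25} M.~Bafna, D.~Minzer and N.~Vyas, with an appendix by Z.~Yun. Quasi-linear size PCPs with small soundness from HDX. \emph{STOC}, 2025. arXiv:2407.12762.

\bibitem[BS21]{BS21} A.~Bhangale and A.~Stankovi\'c. Max-3-Lin over non-abelian groups with universal factor graphs. arXiv:2111.09256, 2021.

\bibitem[BZ26]{BZ26} A.~Bhangale and Y.~Zhang. Optimal inapproximability of generalized linear equations over a finite group. arXiv:2605.10010, 2026.

\bibitem[DG15]{DG15} I.~Dinur and V.~Guruswami. PCPs via the low-degree long code and hardness for constrained hypergraph coloring. \emph{Israel J. Math.}, 209, 2015.

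\bibitem[DS14]{DS14} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. \emph{STOC}, 2014.

\bibitem[EHR04]{EHR04} L.~Engebretsen, J.~Holmerin and A.~Russell. Inapproximability results for equations over finite groups. \emph{Theoret. Comput. Sci.}, 312(1), 2004.

\bibitem[GHH+17]{GHH17} V.~Guruswami, P.~Harsha, J.~H{\aa}stad, S.~Srinivasan and G.~Varma. Super-polylogarithmic hypergraph coloring hardness via low-degree long codes. \emph{SIAM J. Comput.}, 46(1), 2017.

\bibitem[GR02]{GR02} M.~Goldmann and A.~Russell. The complexity of solving equations over finite groups. \emph{Inform. and Comput.}, 178(1), 2002.

\bibitem[H{\aa}s01]{Has01} J.~H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM}, 48(4), 2001.

\bibitem[H{\aa}s08]{Has08} J.~H{\aa}stad. Every 2-CSP allows nontrivial approximation. \emph{Comput. Complexity}, 17(4), 2008.

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.}, 63(4), 2001.

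\bibitem[KM26]{KM26} Karthik~C.~S. and D.~Minzer. Improved multilayered PCPs and hypergraph vertex cover. arXiv:2609.06775, 2026.

\bibitem[KP06]{KP06} S.~Khot and A.~K.~Ponnuswami. Better inapproximability results for MaxClique, chromatic number and Min-3Lin-Deletion. \emph{ICALP}, 2006.

\bibitem[KS17]{KS17} S.~Khot and R.~Saket. Hardness of coloring 2-colorable 12-uniform hypergraphs with $2^{(\log n)^{\Omega(1)}}$ colors. \emph{SIAM J. Comput.}, 46(1), 2017.

\bibitem[KSE26]{KSE26} M.~J.~Kramer, C.~Schubert and J.~Eisert. Approximability limits for bounded-degree max-LINSAT and implications for decoded quantum interferometry. arXiv:2606.13570, 2026.

\bibitem[Lei02]{Lei02} A.~Leibman. Polynomial mappings of groups. \emph{Israel J. Math.}, 129, 2002.

\bibitem[MR10]{MR10} D.~Moshkovitz and R.~Raz. Two-query PCP with subconstant error. \emph{J. ACM}, 57(5), 2010.

\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

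\bibitem[Ter99]{Ter99} A.~Terras. \emph{Fourier Analysis on Finite Groups and Applications}. Cambridge University Press, 1999.

\bibitem[Tre01]{Tre01} L.~Trevisan. Non-approximability results for optimization problems on bounded degree instances. \emph{STOC}, 2001.

\end{thebibliography}
\end{document}
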